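\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,bm,a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\W}{\mathcal{W}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Stationary vortex sheets in a domain]{A short construction of stationary vortex sheets in planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cao, Qin and Zou that every isolated critical point of the Kirchhoff--Routh function with nonzero degree, in a bounded or unbounded planar domain, is the limit of stationary vortex sheets carried by small convex curves. In terms of the square roots of the derivatives of the exterior conformal maps of the curves, the problem is a fixed point equation containing no singular integral. It is solved by the contraction principle and the Brouwer degree. At a non-degenerate critical point, sheets of radius $\ep$ are centered within $O(\ep^2)$ of the limiting vortices, which improves the known bound $O(\ep)$. A separate example shows that the bound $O(\ep)$ is false if only the degree condition is assumed.
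\end{abstract}

\maketitle

{\small{\bf Keywords:} Euler equation, vortex sheets, hollow vortices, Kirchhoff--Routh function, conformal mapping, Brouwer degree.}

\section{Introduction}

A steady ideal flow in a domain $\Omega\subset\mathbb R^2$, with velocity $\mathbf u=(u_1,u_2)$ and pressure $P$, is governed by
\begin{equation}\label{1-1}
\begin{cases}
\nabla\cdot(\mathbf u\otimes\mathbf u)+\nabla P=0&\text{in }\Omega,\\
\nabla\cdot\mathbf u=0&\text{in }\Omega,\\
\mathbf u\cdot\nu=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
with $\nu$ the normal to $\partial\Omega$. The domain may be unbounded. We write its Dirichlet Green function as
\[
G(z,w)=\frac1{2\pi}\ln\frac1{|z-w|}-H(z,w),
\]
so that $H$ is smooth, symmetric, and harmonic in each variable. A vorticity $\omega$ generates the stream function $\psi=\int G(\cdot,w)\,d\omega(w)$ and the velocity $\mathbf u=(\partial_2\psi,-\partial_1\psi)$. This takes care of the last two lines of \eqref{1-1}.

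We are concerned with vortex sheets $\omega=\sum_{j=1}^m\gamma_j\delta_{\Gamma_j}$. Here the $\Gamma_j$ are $C^{1,\alpha}$ Jordan curves bounding disjoint closed regions of $\Omega$, $\delta_{\Gamma_j}$ is the arclength measure, and the strengths $\gamma_j$ are H\"older continuous. Let $\mathbf s$ and $\mathbf n$ be the counterclockwise unit tangent and the unit normal of $\Gamma_j$. The outer and inner traces of the velocity satisfy $\mathbf u^+-\mathbf u^-=\gamma_j\mathbf s$, and their average is the Birkhoff--Rott velocity $BR$. The sheet is \emph{stationary} if
\begin{equation}\label{1-2}
BR\cdot\mathbf n=0,\qquad \gamma_j\,BR\cdot\mathbf s=C_j\qquad\text{on }\Gamma_j,\quad j=1,\dots,m,
\end{equation}
for some constants $C_j$; see \cite{GPSY1,CQZ}. Since $\gamma_jBR\cdot\mathbf s=\frac12(|\mathbf u^+|^2-|\mathbf u^-|^2)$, the pressure equal to $-\frac12|\mathbf u|^2$ outside the curves and to $-\frac12|\mathbf u|^2-C_j$ inside $\Gamma_j$ is then continuous. The flux $(\mathbf u\cdot\mathbf n)\mathbf u+P\mathbf n$ therefore has no jump, and \eqref{1-1} holds in the weak sense.

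The evolution of vortex sheets is delicate: weak solutions exist globally for vorticity of one sign \cite{Del}, while the Birkhoff--Rott equation is ill-posed in Sobolev spaces \cite{CO}. This is one reason for the interest in equilibria. In the whole plane, rotating sheets were found by Protas and Sakajo \cite{PS} and by G\'omez-Serrano, Park, Shi and Yao \cite{GPSY2}, and rigidity theorems were proved in \cite{GPSY1}. In a domain, stationary sheets were constructed by Cao, Qin and Zou \cite{CQZ}. Their solutions concentrate at critical points of the Kirchhoff--Routh function
\begin{equation}\label{1-3}
\W_m(\x)=-\sum_{j\ne k}\kappa_j\kappa_kG(x_j,x_k)+\sum_{j=1}^m\kappa_j^2H(x_j,x_j),\qquad \x=(x_1,\dots,x_m),
\end{equation}
where the first sum runs over ordered pairs. They treat \eqref{1-2} as $2m$ singular integro-differential equations, prove that these define a $C^1$ map between Sobolev spaces, and invert its linearization modulo the kernel. The same scheme has recently been applied to asymmetric pairs of sheets in the plane \cite{Cuba}.

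The purpose of this paper is to obtain the sheets of \cite{CQZ} from Cauchy's formula, the contraction principle and the Brouwer degree alone. We prove the following statement, in which the radii are independent of one another.

\begin{theorem}\label{thm1}
Let $\kappa_1,\dots,\kappa_m$ be nonzero real numbers. Let $\x_0=(x_{0,1},\dots,x_{0,m})\in\Omega^m$ have distinct components and be an isolated critical point of $\W_m$ with $\deg(\nabla\W_m,\x_0)\ne0$. Then for all $\ep_1,\dots,\ep_m>0$ with $\ep:=\max_j\ep_j$ sufficiently small, there is a stationary vortex sheet
\begin{equation}\label{1-4}
\omega=\sum_{j=1}^m\frac{\kappa_j}{2\pi\ep_j}\,\delta_{\Gamma_j}
\end{equation}
with the following properties.
\begin{itemize}
\item[(i)] $\Gamma_j$ is a real analytic Jordan curve $\theta\mapsto x_j+\ep_j\big(e^{i\theta}+O(\ep_j^2)\big)$, the error being measured in any $C^l$ norm. The centers satisfy $\nabla\W_m(\x)=O(\ep^2)$, and $\x\to\x_0$ as $\ep\to0$.
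\item[(ii)] $\omega\to\sum_j\kappa_j\delta_{x_{0,j}}$ weakly as measures when $\ep\to0$.
\item[(iii)] Each $\Gamma_j$ bounds a strictly convex region.
\end{itemize}
If the Hessian $D^2\W_m(\x_0)$ is invertible, then $|\x-\x_0|=O(\ep^2)$.
\end{theorem}

A particular choice of the radii gives the main theorem of \cite{CQZ}.

\begin{corollary}\label{cor}
Under the hypotheses of Theorem \ref{thm1}, there is $\ep_0>0$ such that for $0<\ep<\ep_0$ and $|\tau|<1$ there is a stationary vortex sheet $\omega_{\ep,\tau}=\sum_j\gamma_j\delta_{\Gamma_j}$ satisfying {\rm(ii)} and {\rm(iii)}, with
\[
\gamma_j=\frac{\kappa_j+O(\ep)}{2\pi\ep},\qquad
\Gamma_j=\big\{x_{\ep,\tau,j}+\ep\big(e^{i\theta}+O(\ep)\big)\big\},\qquad
x_{\ep,\tau,j}\to x_{0,j}
\]
as $\ep\to0$, uniformly in $\tau$. For fixed $\ep$, different values of $\tau$ give different sheets. Moreover,
\begin{equation}\label{1-5}
|x_{\ep,\tau,j}-x_{0,j}|=O(\ep)
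\end{equation}
if $D^2\W_m(\x_0)$ is invertible or, more generally, if $|\nabla\W_m(\x)|\ge c|\x-\x_0|^2$ near $\x_0$ for some $c>0$.
\end{corollary}

One point of comparison needs care. The abstract of \cite{CQZ} speaks of non-degenerate critical points, but \cite[Theorem 1.1]{CQZ} asserts \eqref{1-5} under the degree condition alone. The rate is deduced there from $\nabla\W_m(\x)=O(\ep)$, a step which requires an invertible Hessian. Corollary \ref{cor} gives every other assertion of that theorem under the degree condition alone. Our second result shows that \eqref{1-5} is false in that generality, however the sheets are constructed.

\begin{theorem}\label{thm2}
There is a smooth simply connected domain $\Omega\ni0$ with the following two properties. The origin is an isolated critical point of $\W_1$ of degree $1$. For every $A\ge1$ there is $d_0>0$ such that no nonzero stationary vortex sheet is carried by a single convex curve of diameter $d<d_0$ contained in $\{|z|\le Ad\}$.
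\end{theorem}

Let us describe the idea of the construction. We look for a flow that is at rest inside each curve and has constant speed along its outer side. Each $\Gamma_j$ is parametrized by its own exterior conformal map $z_j$, with $z_j'=\ep_jq_j^2$. On the unit circle $|dz_j|=\frac{\bar q_j}{i\zeta q_j}dz_j$, so the velocity induced by $\Gamma_j$ is a Cauchy integral. It cancels the remaining field $V_j$ inside $\Gamma_j$ as soon as
\[
\kappa_j\bar q_j\quad\text{and}\quad\ep_j\,\zeta\,q_j\,V_j(z_j)\quad\text{have the same positive Fourier modes.}
\]
The unknown stands alone on the left, and the right side is small and involves only smooth kernels. Hence the modes $n\ge2$ define a contraction, with nothing to linearize or invert. The mode $n=1$ reads $\nabla\W_m(\x)=O(\ep^2)$.

Flows of this kind are classically called hollow vortices, and for $m=1$ they solve the interior Bernoulli problem \cite{FR}. Conformal mapping is a standard tool for them. Llewellyn Smith and Crowdy \cite{LC} used it to find explicit solutions in a straining flow, and Kunz, Tanveer and Crowdy \cite{KTC} solve a hollow vortex problem by a contraction in a sequence space. Apart from \cite{CQZ}, the results closest to ours are those of Traizet \cite{Tra} and of Chen, Walsh and Wheeler \cite{CWW}, who desingularize non-degenerate point vortex configurations in the absence of walls. The former uses minimal surfaces. The latter apply the implicit function theorem to the kinematic and Bernoulli conditions, with a conformal map and a complex potential on a multiply connected circular domain as unknowns. The device of describing arclength by $\sqrt{z'}$ is borrowed from the theory of quadrature identities for arclength, see Gustafsson \cite{Gus}; a link between that theory and hollow vortices appears in \cite{CR}. Solving first for the shapes and then for the centers is the usual Lyapunov--Schmidt procedure. What we add is the reduction of the whole problem to the Fourier condition above.

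The paper is arranged as follows. Section 2 derives the equations, Section 3 solves for the shapes of the curves, and Section 4 chooses the centers and proves Theorem \ref{thm1} and Corollary \ref{cor}. Section 5 proves Theorem \ref{thm2} and plays no part in the existence proof.

\section{Formulation and function space}

We identify $\mathbb R^2$ with $\mathbb C$, put $\partial_z=\frac12(\partial_1-i\partial_2)$, and write $\langle g\rangle=\frac1{2\pi}\int_0^{2\pi}g(e^{i\theta})\,d\theta$. Fix $r>0$ so small that the discs $B_j=\{|z-x_{0,j}|\le2r\}$ are disjoint and lie in $\Omega$, and that $\x_0$ is the only critical point of $\W_m$ in $\mathcal B=\{|\x-\x_0|\le r\}$. We assume $\ep\le r/3$. On $B_j\times B_k$ define
\[
K_{jk}(z,w)=\begin{cases}-4\pi\,\partial_zG(z,w),&k\ne j,\\ \phantom{-}4\pi\,\partial_zH(z,w),&k=j.\end{cases}
\]
These kernels are smooth, holomorphic in $z$ and harmonic in $w$. By \eqref{1-3} and the symmetry of $G$ and $H$,
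\begin{equation}\label{2-1}
\partial_{x_j}\W_m(\x)=\frac{\kappa_j}{2\pi}\sum_k\kappa_kK_{jk}(x_j,x_k).
\end{equation}

Let $E=\{|\zeta|\ge1\}$. Let $X$ be the Banach space, with the supremum norm, of continuous functions on $E$ that are holomorphic in $|\zeta|>1$ and $O(\zeta^{-2})$ at infinity. The maximum principle gives $|f(\zeta)|\le\|f\||\zeta|^{-2}$ for $f\in X$. Thus $f$ has a single-valued primitive vanishing at infinity, and integration along rays bounds this primitive by $\|f\|$. Put
\[
\mathcal U=\Big\{\bm f=(f_1,\dots,f_m)\in X^m:\ \|\bm f\|:=\max_j\|f_j\|\le\tfrac14\Big\}.
\]
For $(\x,\bm f)\in\mathcal B\times\mathcal U$ we set
\begin{equation}\label{2-2}
q_j=1+f_j,\qquad z_j(\zeta)=x_j+\ep_j\Big(\zeta+\int_\infty^\zeta(q_j^2-1)\Big),\qquad\Gamma_j=z_j(\{|\zeta|=1\}).
\end{equation}
Then $z_j'=\ep_jq_j^2$ and $\|q_j^2-1\|\le9/16$. In particular,
\begin{equation}\label{2-3}
|z_j(\zeta)-x_j|<3\ep_j\quad\text{and}\quad z_j(\zeta)\in B_j\qquad\text{for }1\le|\zeta|\le2.
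\end{equation}
Any $\zeta,\zeta'\in E$ are joined in $E$ by a path of length at most $\frac\pi2|\zeta-\zeta'|$: follow the segment, replacing any chord of the unit circle by the shorter arc. Since $\frac9{16}\cdot\frac\pi2<1$, the map $z_j$ is injective on $E$. Hence $\Gamma_j$ is a positively oriented $C^1$ Jordan curve, and $z_j$ maps $|\zeta|>1$ conformally onto its exterior.

Define $\omega$ by \eqref{1-4}, so that $d\omega=\kappa_j|q_j|^2\,d\theta/2\pi$ on $\Gamma_j$. For $z\in B_j\setminus\Gamma_j$ its velocity is given by
\begin{equation}\label{2-4}
2\pi i(u_1-iu_2)=-4\pi\,\partial_z\psi=\int_{\Gamma_j}\frac{d\omega(w)}{z-w}+V_j(z),
\end{equation}
where
\begin{equation}\label{2-5}
V_j(z)=\sum_k\kappa_k\big\langle K_{jk}(z,z_k)\,|q_k|^2\big\rangle
\end{equation}
is holomorphic on $B_j$. By \eqref{2-3} there is a Laurent expansion
\begin{equation}\label{2-6}
\zeta\,q_j(\zeta)\,V_j(z_j(\zeta))=\sum_{n\in\mathbb Z}b_{j,n}(\x,\bm f)\,\zeta^n,\qquad1<|\zeta|<2.
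\end{equation}
The left side is continuous on the closed annulus, so its coefficients can be computed on either boundary circle.

\begin{proposition}\label{p2-1}
Suppose that $(\x,\bm f)\in\mathcal B\times\mathcal U$ satisfies, for $j=1,\dots,m$,
\begin{align}
f_j&=T_j(\x,\bm f):=\frac{\ep_j}{\kappa_j}\sum_{n\ge2}\overline{b_{j,n}(\x,\bm f)}\,\zeta^{-n},\label{2-7}\\
0&=b_{j,1}(\x,\bm f).\label{2-8}
\end{align}
Then the curves $\Gamma_j$ are real analytic and $\omega$ is a stationary vortex sheet.
\end{proposition}

\begin{proof}
Since $b_{j,n}=O(2^{-n})$, the series \eqref{2-7} converges for $|\zeta|>1/2$, so $\Gamma_j$ is analytic. The two equations say that the function $\kappa_j\bar q_j-\ep_j\zeta q_jV_j(z_j)$ on the unit circle has no positive Fourier modes. It therefore extends continuously to a bounded holomorphic function on $|\zeta|>1$. Divide the extension by $\ep_j\zeta q_j$ and compose with $z_j^{-1}$. We obtain a function $S_j$, holomorphic outside $\Gamma_j$, continuous up to $\Gamma_j$ and zero at infinity, such that
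\begin{equation}\label{2-9}
S_j+V_j=\frac{\kappa_j\bar q_j}{\ep_j\zeta q_j}=2\pi i\,\gamma_j\bar{\mathbf s}\qquad\text{on }\Gamma_j.
\end{equation}
Here $\gamma_j=\kappa_j/(2\pi\ep_j)$, and $\mathbf s=i\zeta q_j/\bar q_j$ is the unit tangent. As $\bar{\mathbf s}\,dw=|dw|$, Cauchy's formula gives
\[
\int_{\Gamma_j}\frac{d\omega(w)}{z-w}=\frac1{2\pi i}\oint_{\Gamma_j}\frac{S_j(w)+V_j(w)}{z-w}\,dw=
\begin{cases}-V_j(z),&z\text{ inside }\Gamma_j,\\ \phantom{-}S_j(z),&z\text{ outside }\Gamma_j.\end{cases}
\]
By \eqref{2-4} and \eqref{2-9}, $\mathbf u^-=0$ and $\mathbf u^+=\gamma_j\mathbf s$. Hence $BR=\frac12\gamma_j\mathbf s$, and \eqref{1-2} holds with $C_j=\frac12\gamma_j^2$.
\end{proof}

\section{Estimates and contraction}

In this section we solve \eqref{2-7} for given centers. The constants $C$ do not depend on $n$, $\x$, $\bm f$ or the radii.

\begin{proposition}\label{p3-1}
For $n\ge1$, the function $b_{j,n}$ is Lipschitz on $\mathcal B\times\mathcal U$ with constant $C2^{-n}$. If $\ep$ is small, then for each $\x\in\mathcal B$ the system \eqref{2-7} has a unique solution $\bm f(\x)\in\mathcal U$. It is continuous in $\x$, and
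\begin{equation}\label{3-1}
f_j(\x)=\sum_{n\ge2}a_{j,n}\zeta^{-n}\qquad\text{with}\quad|a_{j,n}|\le C2^{-n}\ep_j^2.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{2-2}, the values $q_k(\zeta)$ and $z_k(\zeta)$ are bounded Lipschitz functions of $(\x,\bm f)$, uniformly for $1\le|\zeta|\le2$. The kernels $K_{jk}$ are bounded and Lipschitz on $B_j\times B_k$. So the left side of \eqref{2-6} is uniformly Lipschitz in $(\x,\bm f)$, and Cauchy's estimate on $|\zeta|=2$ proves the first assertion.

The function $\zeta q_j(\zeta)V_j(x_j)$ contains no power $\zeta^n$ with $n\ge2$. By \eqref{2-3}, it differs from \eqref{2-6} by at most $C\ep_j$ on $|\zeta|=2$. Hence
\begin{equation}\label{3-2}
|b_{j,n}|\le C2^{-n}\ep_j,\qquad n\ge2.
\end{equation}
Summing over $n$, we see that $T=(T_1,\dots,T_m)$ maps $\mathcal B\times\mathcal U$ into $X^m$, with $\|T\|\le C\ep^2$ and Lipschitz constant $C\ep$. For small $\ep$ it is a contraction of $\mathcal U$, uniformly in $\x$, and its fixed point is Lipschitz in $\x$. Finally, \eqref{2-7} and \eqref{3-2} give \eqref{3-1}.
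\end{proof}

\section{Existence of the sheets}

It remains to choose $\x$ so that \eqref{2-8} holds.

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
For $\bm f=0$ the curves are circles. The mean value property in each variable of $K_{jk}$ then gives $b_{j,1}(\x,0)=\sum_k\kappa_kK_{jk}(x_j,x_k)$. Since $\nabla_{x_j}\W_m=2\,\overline{\partial_{x_j}\W_m}$, it follows from \eqref{2-1} and Proposition \ref{p3-1} that the continuous map
\[
\Lambda(\x)=\Big(\frac{\kappa_j}{\pi}\,\overline{b_{j,1}(\x,\bm f(\x))}\Big)_{j=1}^m
\]
satisfies
\begin{equation}\label{4-1}
|\Lambda(\x)-\nabla\W_m(\x)|\le C\|\bm f(\x)\|\le C\ep^2\qquad\text{on }\mathcal B.
\end{equation}
For small $\ep$ the right side is less than $\min_{\partial\mathcal B}|\nabla\W_m|$. Then $\deg(\Lambda,\mathcal B,0)=\deg(\nabla\W_m,\x_0)\ne0$, so $\Lambda$ has a zero $\x\in\mathcal B$. By Proposition \ref{p2-1}, the pair $(\x,\bm f(\x))$ defines a stationary vortex sheet.

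By \eqref{4-1}, $\nabla\W_m(\x)=O(\ep^2)$. Since $\x_0$ is the only critical point in the compact set $\mathcal B$, this forces $\x\to\x_0$. It gives $|\x-\x_0|=O(\ep^2)$ when the Hessian is invertible. By \eqref{3-1}, $f_j$ and each of its derivatives are $O(\ep_j^2)$ on the unit circle, which completes (i). The curve $\Gamma_j$ shrinks to $x_{0,j}$ and carries the mass $\kappa_j\langle|q_j|^2\rangle=\kappa_j+O(\ep_j^4)$, which proves (ii). Its curvature is
\[
\frac1{|z_j'|}\re\Big(1+\frac{\zeta z_j''}{z_j'}\Big)=\frac{1+2\re(\zeta q_j'/q_j)}{\ep_j|q_j|^2}=\frac{1+O(\ep_j^2)}{\ep_j}>0,
\]
which proves (iii).
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
Apply Theorem \ref{thm1} with all radii equal to $\ep(1+\tau\ep)$. The strengths $\gamma_j=\kappa_j/(2\pi\ep(1+\tau\ep))$ distinguish the values of $\tau$. Under either additional hypothesis, \eqref{1-5} follows from $\nabla\W_m(\x)=O(\ep^2)$.
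\end{proof}

\section{Location of sheets near a degenerate critical point}

This section is devoted to Theorem \ref{thm2}. We take $m=1$ and $0\in\Omega$, and write
\[
h=4\pi H,\qquad R(x)=h(x,x),\qquad v_n(x)=\partial_z^nh(z,x)\big|_{z=x}.
\]
Thus $R$ is a positive multiple of $\W_1$, and $v_1=\frac12R_z$. We first derive a necessary condition on the position of an arbitrary small sheet.

\begin{lemma}\label{l5-1}
Fix $A\ge1$. Suppose that a nonzero stationary sheet is carried by a convex curve $\Gamma\subset\{|z|\le Ad\}$ of sufficiently small diameter $d$. Then there are $\ep\in[d/4,d]$ and a point $y=O(\ep)$ such that
\begin{equation}\label{5-1}
\nabla\Big(R-3\ep^4|v_2|^2-\tfrac13\ep^6|v_3|^2\Big)(y)=O(\ep^7).
\end{equation}
The constants depend only on $\Omega$ and $A$.
\end{lemma}

\begin{proof}
\emph{Step 1. The equations.} By \eqref{1-2}, $\psi$ is constant on $\Gamma$, hence inside $\Gamma$. So $\mathbf u^-=0$ and $\mathbf u^+=\gamma\mathbf s$, and the second condition in \eqref{1-2} makes $\gamma$ a nonzero constant. Let $z(\zeta)=x+\ep\phi(\zeta)$, with $\ep>0$ and $\phi=\zeta+O(\zeta^{-1})$, be the exterior conformal map of $\Gamma$. Then $\ep$ is the logarithmic capacity of $\Gamma$, so $d/4\le\ep\le d$, and $x=\langle z\rangle=O(\ep)$. Since $\Gamma$ is $C^{1,\alpha}$, the derivative $\phi'$ extends continuously and without zeros to $E$ \cite[Theorem 3.5]{Pom}. Thus $\phi'=q^2$, where $q=1+f$ and $f=\sum_{n\ge2}a_n\zeta^{-n}\in X$.

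Multiplying $\omega$ by a constant, we may assume $\gamma=1/(2\pi\ep)$. Put $V(z)=\int\partial_zh(z,w)\,d\omega(w)$ and, outside $\Gamma$, $S(z)=\int(z-w)^{-1}d\omega(w)$. By \eqref{2-4}, identity \eqref{2-9} holds with $\kappa=1$. Multiplying it by $\ep\zeta q$ and comparing positive modes, we get
\begin{equation}\label{5-2}
\bar a_n=\ep\,\big\langle\zeta^{1-n}q\,V(z)\big\rangle,\qquad n\ge2.
\end{equation}
Since $\oint_\Gamma V^2dz=\oint_\Gamma S^2dz=0$, the same identity gives
\begin{equation}\label{5-3}
4\pi i\int V\,d\omega=\oint_\Gamma2V(S+V)\,dz=\oint_\Gamma(S+V)^2dz=-\ep^{-2}\oint_\Gamma d\bar z=0.
\end{equation}

\emph{Step 2. The shape.} By convexity $\Gamma$ has length at most $2\pi Ad$, so $\langle|q|^2\rangle\le4A$. Hence $V$ is bounded on a fixed disc about $0$, $q$ is bounded on $|\zeta|=2$, and $\phi-\zeta$ is bounded on $E$ by the maximum principle. The argument for \eqref{3-2}, applied to \eqref{5-2}, shows that $f$ and $\phi-\zeta$ are $O(\ep^2)$ on $E$.

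Now write $V(z)=V(x)+V'(x)(z-x)+\widetilde V(z)$. The only term of degree at least $2$ in $\zeta q\,(V(x)+\ep V'(x)\phi)$ is $\ep V'(x)\zeta^2$. Also $q\widetilde V(z(\zeta))=\widetilde V(x+\ep\zeta)+O(\ep^4)$ on $|\zeta|=2$. Therefore
\begin{equation}\label{5-4}
\bar a_n=\frac{\ep^nV^{(n-1)}(x)}{(n-1)!}+O(2^{-n}\ep^5),\qquad n\ge2.
\end{equation}
In particular $f=a_2\zeta^{-2}+O(\ep^3)$.

\emph{Step 3. The moments.} Let $M_n=\int(z-x)^nd\omega=\ep^n\langle\phi^n|q|^2\rangle$. On the unit circle, for $0\le n\le6$,
\[
\phi^n|q|^2=\zeta^n\Big(1+f+\bar f-2n\sum_{l\ge2}\frac{a_l}{l-1}\zeta^{-l}\Big)+O(\ep^4).
\]
For $n=2$ the error is, up to $O(\ep^5)$, a linear combination of $a_2^2\zeta^{-2}$ and $|a_2|^2\zeta^2$, which have mean zero. Taking means and using \eqref{5-4}, we obtain
\begin{gather*}
M_0=1+O(\ep^4),\qquad M_1=O(\ep^5),\qquad M_4,M_5,M_6=O(\ep^7),\\
M_2=-3\ep^2a_2+O(\ep^7),\qquad M_3=-2\ep^3a_3+O(\ep^7).
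\end{gather*}
If $p$ is real, harmonic and bounded on a fixed disc about $0$, Taylor's formula now gives
\begin{equation}\label{5-5}
\int p\,d\omega=M_0\,p(x)+\sum_{n=1}^3\frac2{n!}\re\big(M_n\partial_z^np(x)\big)+O(\ep^7\sup|p|).
\end{equation}
In particular $\int p\,d\omega=p(x)+O(\ep^4\sup|p|)$, whence $V^{(n-1)}(x)=v_n(x)+O(\ep^4)$ for $n=2,3$. By \eqref{5-4},
\begin{equation}\label{5-6}
M_2=-3\ep^4\,\overline{v_2(x)}+O(\ep^7),\qquad M_3=-\ep^6\,\overline{v_3(x)}+O(\ep^7).
\end{equation}

\emph{Step 4. The position.} The vector function $p=(\nabla_z+\nabla_w)h$ is symmetric and harmonic in each variable. It satisfies $p(x,x)=\nabla R(x)$ and $\partial_z^np(x,x)=\nabla v_n(x)$, and $\iint p\,d\omega\,d\omega=0$ by \eqref{5-3}. Apply \eqref{5-5} in both variables and divide by $M_0^2$. Since $M_0-1$, $M_1$, $M_2$ and $M_3$ are $O(\ep^4)$, we find
\[
\nabla R(x)+\sum_{n=1}^3\frac4{n!}\re\big(M_n\nabla v_n(x)\big)=O(\ep^7).
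\]
For $y=x+M_1$ we have $\nabla R(y)=\nabla R(x)+4\re(M_1\nabla v_1(x))+O(\ep^{10})$. Inserting \eqref{5-6} in the terms $n=2,3$ proves \eqref{5-1}.
\end{proof}

We shall contradict \eqref{5-1} in a domain where $\nabla R$ vanishes to high order along a curve of nonconstant curvature. Let $\Omega$ be simply connected, and let $g$ map it conformally onto the unit disc. The Schwarzian derivative $Q=(g''/g')'-\frac12(g''/g')^2$ does not depend on the choice of $g$. Differentiating $R=2\ln\frac{|g'|}{1-|g|^2}$ gives the classical identities
\begin{equation}\label{5-7}
R_{z\bar z}=2e^R,\qquad R_{zz}-\tfrac12R_z^2=Q.
\end{equation}
If $g(x)=0$, then $h(z,x)=2\ln|g(z)/(z-x)|$, that is,
\[
g(x+a)=g'(x)\,a\,\exp\big(v_1(x)a+\tfrac12v_2(x)a^2+\tfrac16v_3(x)a^3+\cdots\big).
\]
Computing $Q(x)$ and $Q'(x)$ from this series yields, locally uniformly in $\Omega$,
\begin{equation}\label{5-8}
Q=3v_2+O(|v_1|),\qquad Q'=4v_3+O(|v_1|).
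\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
\emph{Step 1. The domain.} For small $\delta>0$ put $\eta(s)=\delta(s^2+s^3)$ and $\xi(s)=s+i\eta(s)$. Since $\xi'(0)=1$, the formula
\[
\lambda(\xi(s))=-i\tan\eta(s)-\delta s^7
\]
defines a holomorphic germ $\lambda(\xi)=O(\xi^2)$ at $0$, each of whose Taylor coefficients is $O(\delta)$. Let $\Phi_0$ be the germ with $\Phi_0''=\lambda\Phi_0'$, $\Phi_0(0)=0$ and $\Phi_0'(0)=1$. Let $L$ be the Taylor polynomial of degree $9$ of $e^{\xi^2}(\Phi_0(\xi)-\xi)$, and set $\Phi(\xi)=\xi+L(\xi)e^{-\xi^2}$. Then
\[
\Phi(\xi)=\xi+O(\xi^4),\qquad\Phi''/\Phi'=\lambda+O(\xi^8).
\]
The coefficients of $L$ are $O(\delta)$, so we can fix $\delta>0$ such that $|\Phi'-1|\le\frac12$ on the strip $|\im\xi|<2$. The strip is convex, so $\Phi$ is injective there. We take $\Omega=\Phi(\{|\im\xi|<\pi/2\})$. Using $g=\tanh(\Phi^{-1}/2)$ we get
\begin{equation}\label{5-9}
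R(\Phi(\xi))=-2\ln\big(2|\Phi'(\xi)|\cos\im\xi\big),\qquad\partial_\xi(R\circ\Phi)=-\frac{\Phi''}{\Phi'}-i\tan\im\xi.
\end{equation}

\emph{Step 2. The critical point.} Use the real coordinates $(s,t)\mapsto\Phi(\xi(s)+it)$ near $0$. All functions below are real analytic in $(s,t)$, so their expansions can be differentiated. By \eqref{5-9}, $\partial_\xi(R\circ\Phi)=\delta s^7+O(s^8)$ on $t=0$, and $\partial_t^2R=2$ at the origin. Hence
\begin{equation}\label{5-10}
\partial_sR=2\delta s^7+O(s^8+t^2),\qquad\partial_tR=2t+O(s^8+|st|+t^2).
\end{equation}
It follows that $s\,\partial_sR+t\,\partial_tR=(2\delta s^8+2t^2)(1+o(1))>0$ in a punctured neighborhood of the origin. So $0$ is an isolated critical point of degree $1$.

\emph{Step 3. The functions $v_2$ and $v_3$.} The curve $t=0$ is $c(s)=s+i\delta(s^2+s^3)+O(s^4)$. Along it, $2v_1=R_z=O(s^7)$ and $e^R=\frac14+O(s^8)$. Differentiating the first relation gives $R_{zz}c'+R_{z\bar z}\overline{c'}=O(s^6)$. By \eqref{5-7},
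\[
Q(c(s))=-\tfrac12e^{-2i\beta(s)}+O(s^6),\qquad\beta:=\arg c'=\delta(2s+3s^2)+O(s^3).
\]
One more differentiation, together with $|c'|=1+O(s^2)$, gives $|Q'(c(s))|=2\delta(1+3s)+O(s^2)$. By \eqref{5-8}, on $t=0$ we have $|v_2|^2=\frac1{36}+O(s^6)$ and $|v_3|^2=\frac{\delta^2}4(1+6s)+O(s^2)$. Consequently
\begin{equation}\label{5-11}
\partial_s|v_2|^2=O(|s|^5+|t|),\qquad\partial_s|v_3|^2=\tfrac32\delta^2+O(|s|+|t|).
\end{equation}

\emph{Step 4. Conclusion.} Suppose that for some $A$ there are sheets as in the theorem with arbitrarily small $d$. The point $y$ of Lemma \ref{l5-1} has coordinates $s,t=O(\ep)$. The $t$-component of \eqref{5-1} gives $\partial_tR=O(\ep^4)$, so $t=O(\ep^4)$ by \eqref{5-10}. Then $\partial_sR=O(\ep^7)$ and $\ep^4\partial_s|v_2|^2=O(\ep^8)$. By \eqref{5-11}, the $s$-component of \eqref{5-1} becomes
\[
-\tfrac12\delta^2\ep^6=O(\ep^7),
\]
which is impossible for small $\ep$.
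\end{proof}

\end{document}
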